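\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\JSR}{\operatorname{JSR}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title[The finiteness property of random matrices]{The Finiteness Property of Random Binary\\ and Non-Centred Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the joint spectral radius of a fixed number of independent random matrices whose i.i.d.\ entries have a mean large enough to create an outlying eigenvalue. With probability tending to one as the dimension grows, it is attained by a finite product, unique up to rotations and powers. Thus the Lagarias--Wang finiteness property holds for asymptotically almost all tuples of binary matrices, including sparse ones of any mean degree greater than one. We also find the joint limit law of the optimal product and the joint spectral radius. At bounded mean degree, every primitive word is optimal with positive limiting probability. The proof rests on an exact formula for the spectral radii of all products in terms of one H\"older function, which converges after rescaling to a Gaussian series.
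\end{abstract}

\maketitle

\section{Introduction}

The growth rate of the powers of a matrix is its spectral radius $\rho$. When several $N\times N$ matrices $A_1,\dots,A_m$ may be multiplied in any order, the corresponding quantity is the \emph{joint spectral radius} of Rota and Strang \cite{RS60}. Writing $A_w=A_{w_1}\cdots A_{w_n}$ for a word $w=w_1\cdots w_n$, it is given by
\begin{equation}\label{BW}
\JSR(A):=\lim_{n\to\infty}\max_{|w|=n}\|A_w\|^{1/n}=\sup_w\rho(A_w)^{1/|w|}.
\end{equation}
The second equality, valid for every finite tuple, is the Berger--Wang theorem \cite{BW92}. The tuple has the \emph{finiteness property} if the supremum is attained. A word that attains it and is primitive (not a power of a shorter word) is called a \emph{spectrum maximising product}, or SMP. We identify SMPs that are rotations of each other.

Lagarias and Wang \cite{LW95} conjectured that every tuple has the finiteness property. This was disproved by Bousch and Mairesse \cite{BM02}; see \cite{HMST11} for an explicit counterexample. Moreover, in the worst case the joint spectral radius is NP-hard to approximate \cite{TB97}, and the inequality $\JSR(A)\le1$ is undecidable \cite{BT00}. Binary matrices, with entries in $\{0,1\}$, have a special place in this subject. Jungers and Blondel \cite{JB08} reduced the finiteness problem for non-negative rational matrices to binary pairs, and proved the property for binary pairs of size two. A binary counterexample due to Li has recently appeared; see \cite[Section 5]{Sur26}.

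These results leave open what happens for typical matrices. Maesumi \cite[Conjecture 8]{Ma08} conjectured that Lebesgue almost every tuple has an SMP, and computations on random inputs support the belief that a short SMP usually exists \cite{GP13,Me20,Vl24}. Even size two is delicate: SMPs fail to be unique on an open set of pairs \cite{BL23}, and some words are never strictly optimal \cite{Vl24}.

For a single random matrix, the typical picture is well understood. If the entries are i.i.d.\ with a fixed positive mean, the spectral radius has Gaussian fluctuations \cite{Si94}. For entries of mean $\mu$ and variance $\sigma^2$, the top eigenvalue remains separated from the circular bulk as long as $\mu\sqrt N/\sigma$ stays above one \cite{Ta13}; see \cite{Ra15} for its fluctuations. For sparse binary matrices, the corresponding condition is that the mean degree exceeds one \cite{Co23}. Such results do not decide the finiteness property, which requires an exact comparison, at one value of $N$, with products of unbounded length. To our knowledge, no theorem of that kind was available for these ensembles.

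Here we prove the large-dimensional form of the typical finiteness conjecture throughout the range in which the top eigenvalue is separated.
\begin{itemize}
\item Theorem~\ref{Thm_binary} shows that random binary matrices of mean degree greater than one have a unique SMP with probability tending to one.
\smallskip
\item Theorem~\ref{Thm_general} extends this to general non-centred entries, of either sign, and gives the joint limit law of the SMP and the joint spectral radius.
\smallskip
\item On the way, Proposition~\ref{Prop_exact} gives an exact formula for the spectral radii of all products, Proposition~\ref{Prop_uniform} gives bounds at the scale of the fluctuations for all words at once, and Theorem~\ref{Thm_Gauss} solves the limiting optimisation problem.
\end{itemize}
We do not prove Maesumi's conjecture in a fixed dimension, and centred ensembles such as the Ginibre ensemble are not covered.

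\section{Main results}

Throughout, $m\ge2$ is fixed, and $A_1,\dots,A_m$ are independent real $N\times N$ matrices whose entries are independent copies of a random variable $\xi_N$. We say that an event holds \emph{with high probability} if its probability tends to one as $N\to\infty$.

\subsection{Binary matrices}

Our first theorem concerns adjacency matrices of independent directed Erd\H{o}s--R\'enyi graphs, with loops allowed.

\begin{theorem}[\textbf{Finiteness property of random binary matrices}]\label{Thm_binary}
Let $\xi_N$ be Bernoulli with parameter $p_N$, where $\liminf_N Np_N(1-p_N)>1$. Then with high probability the tuple has exactly one SMP, and its length is bounded in probability. Moreover, the following hold.
\begin{itemize}
\item If $Np_N\to\infty$, then $\JSR(A)=\max_a\rho(A_a)$ with high probability.
\item If $Np_N\to d\in(1,\infty)$, then for every primitive word $u$, the probability that $u$ is the SMP converges to a positive limit.
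\end{itemize}
\end{theorem}

For $p_N=1/2$, this says that all but a vanishing proportion of the $2^{mN^2}$ binary tuples have the finiteness property.

\subsection{Generalisation to non-centred entries}

Suppose that $\xi_N$ has mean $\mu_N>0$ and variance $\sigma_N^2>0$, and put
\[
\theta_N:=\frac{\mu_N\sqrt N}{\sigma_N}.
\]
We assume one of the following conditions.
\begin{itemize}
\item[(A)] For large $N$, we have $0\le\xi_N\le\sigma_N\sqrt N$ almost surely.
\item[(B)] For every $q$, we have $\sup_N\E|(\xi_N-\mu_N)/\sigma_N|^q<\infty$.
\end{itemize}
The first includes sparse matrices. The second includes biased sign matrices and Gaussian matrices with a mean of order $N^{-1/2}$.

To describe the limit, let $T$ be the shift on $\Sigma:=\{1,\dots,m\}^{\mathbb N}$. For a non-empty word $w$, write $w^\infty=www\cdots$. For a bounded function $f$ on $\Sigma$, set
\[
S_wf:=\sum_{i=0}^{|w|-1}f(T^iw^\infty),\qquad
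\langle f\rangle_w:=\frac{S_wf}{|w|},\qquad
\beta(f):=\sup_w\langle f\rangle_w.
\]
Let $g(v)$, indexed by the non-empty words, be independent standard real Gaussian variables. For $t\in[0,1)$, define
\begin{equation}\label{phi}
\varphi_t(x):=\sum_{n\ge1}t^{n-1}g(x_1\cdots x_n),\qquad x\in\Sigma,
\end{equation}
so that $\varphi_0(x)=g(x_1)$. By Theorem~\ref{Thm_Gauss} below, almost surely there is exactly one primitive word $U_t$, up to rotation, with $\langle\varphi_t\rangle_{U_t}=\beta(\varphi_t)$.

\begin{theorem}[\textbf{Finiteness property and limit law above the outlier threshold}]\label{Thm_general}
Assume \textup{(A)} or \textup{(B)}, and suppose that $\theta_N\to\theta\in(1,\infty]$. Then with high probability the tuple has exactly one SMP, denoted by $u_N$. With $t=1/\theta$, we have the convergence in distribution
\[
\Big(u_N,\ \frac{\JSR(A)-N\mu_N}{\sigma_N}\Big)\longrightarrow\big(U_t,\ \beta(\varphi_t)\big).
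\]
\end{theorem}

For example, the tuples in the cube $[0,1]^{mN^2}$ that lack the finiteness property have Lebesgue measure tending to zero.

\begin{remark}[Exact computation]
Let $n_N\to\infty$ arbitrarily slowly. By Theorem~\ref{Thm_general}, with high probability $\JSR(A)$ equals $\max_{|w|\le n_N}\rho(A_w)^{1/|w|}$. Despite the worst-case hardness, a very small list of products therefore gives the exact value on typical inputs.
\end{remark}

\subsection{Periodic optimisation of the Gaussian series}

We need a form of optimality that survives perturbation. A \emph{factor} of a sequence is a block of consecutive letters. Call $u$ \emph{$k$-simple} if the factors of length $k$ of $u^\infty$ that start at positions $1,\dots,|u|$ are distinct. Such a word is primitive.

Given a $k$-simple word $u$, call a position of $w^\infty$ a \emph{defect} if the factor of length $k+1$ starting there does not occur in $u^\infty$. Let $D(w)$ be the number of defects among the positions $1,\dots,|w|$. Consecutive factors of length $k+1$ overlap in $k$ letters, and these determine the phase in $u^\infty$. Hence
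\begin{equation}\label{follow}
\text{$s$ consecutive non-defects span a factor of $u^\infty$ of length $s+k$.}
\end{equation}
In particular, $D(w)=0$ exactly when $w$ is a power of a rotation of $u$. We say that $f$ is \emph{locked at $u$} if there are $k\ge0$ and $c>0$ such that $u$ is $k$-simple and
\begin{equation}\label{lock}
S_wf\le|w|\langle f\rangle_u-c\,D(w)\qquad\text{for all }w.
\end{equation}

\begin{theorem}[\textbf{Locking of the Gaussian series}]\label{Thm_Gauss}
For each $t\in[0,1)$, almost surely $\varphi_t$ is locked at some word $U_t$. The word $U_0$ is a single letter. If $t>0$, then $\P[U_t=u]>0$ for every primitive $u$.
\end{theorem}

\begin{remark}[Relation to ergodic optimisation]
Hunt and Ott \cite{HO96} predicted that typical functions are maximised on periodic orbits. Contreras \cite{Co16} proved a topological version. Versions in the sense of prevalence were obtained in \cite{BZ16,DLZ24}, and recently by Hao, Koval and Li \cite{HKL26} for Lipschitz functions on the shift. Theorem~\ref{Thm_Gauss} belongs to this line of work. Prevalence alone does not give full mass under a prescribed Gaussian measure, so we include a proof for the measure that the matrices produce. It uses an entropy version of an argument of Bressaud and Quas \cite{BQ07} and a splitting of periodic orbits as in \cite{HLMXZ}. The convexity of $\beta$, which underlies Lemma~\ref{Lem_diam}, was exploited for a related purpose in \cite{GSZ25}.
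\end{remark}

\subsection*{Plan of the paper}
Section~\ref{Sec_exact} is deterministic and reduces the matrix problem to the optimisation of one function on $\Sigma$. Section~\ref{Sec_large} contains the estimates for random products and the proofs of the three theorems.

\section{Exact formulas at finite $N$}\label{Sec_exact}

For $n\ge0$, let $\var_nf$ be the supremum of $|f(x)-f(y)|$ over pairs that agree in their first $n$ letters. For $\lambda\in(0,1)$, put
\[
[f]_\lambda:=\sup_{n\ge0}\lambda^{-n}\var_nf,\qquad
\|f\|_\lambda:=\|f\|_\infty+[f]_\lambda.
\]
This norm is submultiplicative, and $[f\circ T^i]_\lambda\le\lambda^{-i}[f]_\lambda$.

\subsection{Spectral radii as periodic sums}

It is classical that a dominant invariant direction reduces matrix products to scalar ones; see \cite{Ru79}. In our setting the perturbation of the rank-one part need not have small norm, and we need constants independent of the dimension.

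\begin{proposition}[\textbf{Exact formula for all products}]\label{Prop_exact}
Let $0<\lambda_0<\lambda<1$. There are $\varepsilon_0,C>0$, depending only on $\lambda_0$ and $\lambda$, with the following property. Let $\bfe\in\mathbb R^N$ be a unit vector, $J=\bfe\bfe^{\mathsf T}$, and $B_a=J+V_a$ with $V_a$ real. Put $\omega(v):=\bfe^{\mathsf T}V_v\bfe$. Suppose that for some $\varepsilon\le\varepsilon_0$,
\[
\JSR(V)\le\lambda_0,\qquad|\omega(v)|\le\varepsilon\lambda_0^{|v|}\quad\text{for all non-empty }v.
\]
Then there is a function $\psi$ on $\Sigma$ such that
\[
\log\rho(B_w)=S_w\psi\quad\text{for all }w,\qquad\|\psi-\Psi\|_\lambda\le C\varepsilon^2,
\]
where $\Psi(x):=\sum_{n\ge1}\omega(x_1\cdots x_n)$.
\end{proposition}

\begin{proof}
Add a letter $0$ with $V_0=0$ and $B_0=J$, and work on the enlarged shift space. The hypotheses still hold. Write $\omega_n(x)=\omega(x_1\cdots x_n)$. Then $\|\omega_n\|_\infty\le\varepsilon\lambda_0^n$ and $[\omega_n]_\lambda\le2\varepsilon(\lambda_0/\lambda)^n$, so $\|\Psi\|_\lambda\le C\varepsilon$.

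Fix $\eta>0$ with $\lambda_0e^\eta<\lambda$. For $\|\psi\|_\lambda\le\eta$, define
\[
E_n:=\exp\Big(-\sum_{i=1}^n\psi\circ T^i\Big),\qquad
F(\psi):=\log\Big(1+\sum_{n\ge1}\omega_nE_n\Big).
\]
We have $\|E_n-1\|_\infty\le ne^{n\eta}\|\psi\|_\lambda$ and $[E_n]_\lambda\le ne^{n\eta}\lambda^{-n}\|\psi\|_\lambda$. Consequently,
\[
\|\omega_n(E_n-1)\|_\lambda\le4n\varepsilon(\lambda_0e^\eta/\lambda)^n\|\psi\|_\lambda.
\]
Summing over $n$ and expanding the logarithm, we obtain for small $\varepsilon$
\begin{equation}\label{Fbound}
\|F(\psi)-\Psi\|_\lambda\le C\varepsilon(\varepsilon+\|\psi\|_\lambda).
\end{equation}
Similarly, $\|F(\psi)-F(\psi')\|_\infty\le C\varepsilon\|\psi-\psi'\|_\infty$. The ball $\{\|\psi\|_\lambda\le\eta\}$ is complete in the supremum norm, and for small $\varepsilon_0$ the map $F$ is a contraction of it. Let $\psi$ be the fixed point. By \eqref{Fbound}, first $\|\psi\|_\lambda\le C\varepsilon$, and then $\|\psi-\Psi\|_\lambda\le C\varepsilon^2$.

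Since $\JSR(V)<\lambda e^{-\eta}$, there is a constant $C_V$, which may depend on the matrices, such that
\begin{equation}\label{Vbound}
\|V_v\|\le C_V(\lambda e^{-\eta})^{|v|}.
\end{equation}
Hence the series $h(x):=\bfe+\sum_{n\ge1}E_n(x)V_{x_1\cdots x_n}\bfe$ converges. The fixed point equation says that $\bfe^{\mathsf T}h(x)=e^{\psi(x)}$. The definition gives $h(x)=\bfe+e^{-\psi(Tx)}V_{x_1}h(Tx)$. Together these yield
\[
B_{x_1}h(Tx)=e^{\psi(Tx)}h(x).
\]
Iterate this at $x=v0^\infty$. As $h(0^\infty)=\bfe$ and $\psi(0^\infty)=0$, we find
\[
z(v):=\bfe^{\mathsf T}B_v\bfe=\exp\sum_{i=0}^{|v|-1}\psi\big(T^i(v0^\infty)\big).
\]
Therefore, for every $x$ beginning with $v$,
\begin{equation}\label{zsum}
\Big|\log z(v)-\sum_{i=0}^{|v|-1}\psi(T^ix)\Big|\le\frac{\eta}{1-\lambda}.
\end{equation}

Now let $v=x_1\cdots x_n$, and expand $B_v$ according to the first and last occurrences of $J$:
\[
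B_v=V_v+\sum_{1\le i\le j\le n}z(x_{i+1}\cdots x_{j-1})\,V_{x_1\cdots x_{i-1}}\,J\,V_{x_{j+1}\cdots x_n}.
\]
Here the factor $z$ is $1$ when $j\le i+1$. By \eqref{Vbound}, \eqref{zsum} and $\psi\ge-\eta$, each term has norm at most $C_V'\exp\sum_{i<n}\psi(T^ix)$. Since also $\|B_v\|\ge z(v)$, we conclude that
\[
\log\|B_{x_1\cdots x_n}\|=\sum_{i=0}^{n-1}\psi(T^ix)+O(\log n),\qquad n\to\infty.
\]
Taking $x=w^\infty$ and applying Gelfand's formula finishes the proof.
\end{proof}

\subsection{Stability of locking}

The next estimate is of a standard type; cf.\ \cite{YH99}.

\begin{lemma}\label{Lem_stable}
If $u$ is $k$-simple, then for all $f$ and $w$,
\[
\big|S_wf-|w|\langle f\rangle_u\big|\le\Big(2|u|+\frac1{1-\lambda}\Big)\|f\|_\lambda\,D(w).
\]
Hence the functions locked at $u$ form an open set for $\|\cdot\|_\lambda$.
\end{lemma}

\begin{proof}
We may assume $D(w)\ge1$. The positions modulo $|w|$ split into $D(w)$ pieces, each a run of non-defects followed by one defect. By \eqref{follow}, the sum of $f$ over a run is within $\|f\|_\lambda/(1-\lambda)$ of its sum over a segment of the orbit of $u^\infty$. Complete periods of that segment contribute zero to the sum of $f-\langle f\rangle_u$. The incomplete period and the defect together contribute at most $2|u|\|f\|_\infty$ in absolute value.
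\end{proof}

\section{Large-$N$ analysis}\label{Sec_large}

From now on, $\bfe=N^{-1/2}(1,\dots,1)^{\mathsf T}$. We write
\begin{equation}\label{decomp}
A_a=N\mu_N\big(J+\theta_N^{-1}W_a\big),
\end{equation}
so that the entries $W$ of the $W_a$ are i.i.d., centred, and of variance $1/N$. Under (A), they satisfy
\begin{equation}\label{caseA}
|W|\le b:=1,\qquad\E|W|\le2\theta_N/N.
\end{equation}

Under (B), we condition on the event that all entries of the $A_a$ lie within $\sigma_NN^{1/4}$ of $\mu_N$. This event has high probability, and the entries remain i.i.d. Their mean and standard deviation change by $O(\sigma_NN^{-10})$, which does not affect Theorem~\ref{Thm_general}. Using the new mean and variance in \eqref{decomp}, we may thus assume in case (B) that
\begin{equation}\label{caseB}
|W|\le b:=N^{-1/5}.
\end{equation}
We fix $\theta_0\in(1,\theta)$ and take $N$ large, so that $\theta_N\ge\theta_0$.

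\subsection{Counting walks}

An \emph{edge} is a triple $(i,a,j)$, directed from $i$ to $j$, with label $a$ and weight $(W_a)_{ij}$. A \emph{$v$-walk} is a directed walk whose labels spell $v$. Its weight is the product of the edge weights, with multiplicity. Thus $(W_v)_{ij}$ is the total weight of the $v$-walks from $i$ to $j$.

The distinct edges of a family of walks form a multigraph. When it is connected as an undirected graph, its \emph{cycle rank} is
\[
\chi:=\#\text{edges}-\#\text{vertices}+1.
\]
Two tuples of walks have the same \emph{shape} if they differ by a permutation of the vertices.

\begin{lemma}\label{Lem_count}
Fix non-empty words $v^1,\dots,v^r$ of length at most $n$. Consider $r$-tuples whose $i$-th member is a $v^i$-walk and whose graph is connected with cycle rank $\chi$. Put $y=3\chi+6r$. With $C$ depending only on $r$, the number of shapes is at most
\begin{itemize}
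\item[\textup{(a)}] $(2n)^{C(\chi+1)}(y+1)^{rn}$ in general;
\item[\textup{(b)}] $(2n)^{C(\chi+1)}(y+1)^j$ if every edge is used at least twice and the total length equals $2\,\#\mathrm{edges}+j$;
\item[\textup{(c)}] $(2n)^{C(\chi+1)}$ if the graph of each single walk has cycle rank at most one.
\end{itemize}
\end{lemma}

\begin{proof}
Mark the endpoints of the walks and the vertices of degree at least three, counting loops twice. Each unmarked vertex has exactly one incoming and one outgoing edge. The edges therefore split into directed chains between marked vertices, and each walk is a concatenation of whole chains.

Suppose there are $E$ chains and $M$ marked vertices. Then $E-M=\chi-1$ and $2E\ge3(M-2r)$, so $E,M\le y$. Recording the two ends and the length of every chain leaves at most $(y^2n+1)^y$ possibilities. Since $\chi\le rn$, we have $y\le9rn$, and this number is at most $(2n)^{C(\chi+1)}$.

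The shape is determined by this record and the list of chains traversed by the successive walks. The list has length at most $rn$, which proves (a). In (b), a chain traversed $h$ times contributes at least $h-2$ to $j$. So the list has length at most $2y+j$, and the factor $(y+1)^{2y}$ is absorbed by increasing $C$.

For (c), consider a walk of cycle rank at most one. Its first repeated vertex, if any, closes a directed cycle. After that, every new edge must lead to a new vertex. Thus the walk consists of an entrance path, a motion around the cycle and possibly an exit path. It is determined by its length, its first vertex and its set of chains. This gives at most $(y2^y)^r$ choices for the tuple, which are again absorbed.
\end{proof}

In the sparse case, rare clusters of short cycles dominate high moments. Following the tangle-free method of \cite{Fr08,BLM18}, we remove them. In case (A), call a walk \emph{admissible} if its graph has cycle rank at most one. In case (B), call every walk admissible. Define $\widetilde W_v$ like $W_v$, but using only admissible walks.

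\begin{lemma}\label{Lem_moment}
Fix $r$, and let $v^1,\dots,v^r$ be non-empty words of length at most $n\le\log N$. Consider the sum of $|\E[\text{product of weights}]|$ over tuples of admissible $v^i$-walks with connected graph. For large $N$, this sum is at most $N(2n)^C$, and the terms with $\chi\ge1$ contribute at most $(2n)^C$. Here $C$ depends only on $r$.
\end{lemma}

\begin{proof}
The expectation vanishes unless every edge is used at least twice. In that case its modulus is at most $N^{-\#\mathrm{edges}}b^j$, with $j$ as in Lemma~\ref{Lem_count}. So each shape contributes at most $N^{1-\chi}b^j$. In case (A), apply Lemma~\ref{Lem_count}(c). In case (B), apply Lemma~\ref{Lem_count}(b) and sum over $j$, using $(y+1)b\le1/2$. Either way, cycle rank $\chi$ contributes at most $2N^{1-\chi}(2n)^{C(\chi+1)}$. This is a geometric sequence in $\chi$ with ratio $o(1)$.
\end{proof}

\subsection{Estimates for all products}

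Define $g_N(v):=\sqrt N\,\bfe^{\mathsf T}W_v\bfe$ and
\[
K_N:=\sup_v\theta_N^{-(|v|-1)/2}|g_N(v)|,
\]
where $v$ ranges over all non-empty words.

\begin{proposition}[\textbf{Uniform bounds and Gaussian limit}]\label{Prop_uniform}
As $N\to\infty$, the following hold.
\begin{itemize}
\item[\textup{(i)}] With high probability, $\JSR(W)\le\theta_N^{1/4}$.
\item[\textup{(ii)}] We have $\lim_{K\to\infty}\limsup_{N}\P[K_N>K]=0$.
\item[\textup{(iii)}] The finite-dimensional distributions of $(g_N(v))_v$ converge to those of $(g(v))_v$.
\end{itemize}
\end{proposition}

\begin{proof}
Put
\[
\ell:=\max\Big\{1,\Big\lfloor\frac{\log N}{10\log(26m\theta_N)}\Big\rfloor\Big\},\qquad
\kappa:=\frac{\log\theta_0}{20\log(26m\theta_0)}.
\]
For large $N$, we have $\ell\le\log N$, $m^\ell\le N^{1/10}$ and $\theta_N^\ell\ge N^\kappa$.

\smallskip
\emph{Step 1: inadmissible walks.} We claim that with high probability,
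\begin{equation}\label{tangle}
\max_{|v|\le\ell}\|W_v-\widetilde W_v\|\le N^{-3/4}.
\end{equation}
The left-hand side vanishes unless we are in case (A) and $\ell\ge2$. Then $(26m\theta_N)^\ell\le N^{1/10}$. Bound the norm by the sum of the absolute weights of the inadmissible walks. By \eqref{caseA} and Lemma~\ref{Lem_count}(a) with $r=1$,
\begin{align*}
\E\|W_v-\widetilde W_v\|
&\le\sum_{\chi\ge2}N^{1-\chi}(2\theta_N)^\ell(2\ell)^{C(\chi+1)}(3\chi+7)^\ell\\
&\le(2\theta_N)^\ell\sum_{\chi\ge2}\Big(\frac{13^\ell(2\ell)^{3C}}{N}\Big)^{\chi-1}
\le\frac{2(26\theta_N)^\ell(2\ell)^{3C}}{N},
\end{align*}
where we used $3\chi+7\le13^{\chi-1}$. The sum over the at most $2m^\ell$ words is at most $N^{-9/10+o(1)}$. Markov's inequality gives \eqref{tangle}.

\smallskip
\emph{Step 2: norms of short products.} Fix an integer $q>4/\kappa$. The trace of $(\widetilde W_v\widetilde W_v^{\mathsf T})^q$ is a sum over connected $2q$-tuples of admissible $v$-walks. For $|v|\le\ell$, Lemma~\ref{Lem_moment} gives $\E\|\widetilde W_v\|^{2q}\le N(2\ell)^C$. Hence
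\[
\P\big[\|\widetilde W_v\|>N^{1/q}\big]\le(2\ell)^C/N.
\]
By a union bound and \eqref{tangle}, with high probability
\begin{equation}\label{short}
\|W_v\|,\ \|\widetilde W_v\|\le N^{\kappa/4}\le\theta_N^{\ell/4}\qquad\text{for all }|v|\le\ell.
\end{equation}
This proves (i).

\smallskip
\emph{Step 3: proof of \textup{(ii)}.} Cut a word $v$ of length $n$ into $r=\lceil n/\ell\rceil$ blocks $v^1,\dots,v^r$, all but the last of length $\ell$. Since $(r-1)\ell\le n-1$,
\begin{equation}\label{blocks}
N^{\kappa(r-1)/4}\le\theta_N^{(n-1)/4}.
\end{equation}
On the event \eqref{short}, it follows that $|g_N(v)|\le N\theta_N^{(n-1)/4}$. If $r-1\ge4/\kappa$, a second use of \eqref{blocks} gives $|g_N(v)|\le\theta_N^{(n-1)/2}$.

We are left with $r\le\lceil4/\kappa\rceil$. Put
\[
\widetilde g(v):=\sqrt N\,\bfe^{\mathsf T}\widetilde W_{v^1}\cdots\widetilde W_{v^r}\bfe.
\]
On the events \eqref{tangle} and \eqref{short}, replacing one block at a time gives
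\[
|g_N(v)-\widetilde g(v)|\le rN^{-1/4}\theta_N^{(n-1)/4}\le\theta_N^{(n-1)/2}.
\]

Now fix an integer $q$ with $\theta_0^q>m$. The quantity $N^q\,\E\,\widetilde g(v)^{2q}$ is a sum over $2q$-tuples of $v$-walks, each made of $r$ admissible blocks. Group the terms by the partition of the $2q$ walks into connected components. Different components have independent weights, and we apply Lemma~\ref{Lem_moment} to the blocks of each one.

A component with $h\ge2$ walks contributes at most $N(2n)^C\le N^{h/2}(2n)^C$. A component with one walk contributes only if that walk repeats an edge. Then $\chi\ge1$, and the contribution is at most $(2n)^C$. Hence $\E\,\widetilde g(v)^{2q}\le(2n)^C$, with $C$ depending only on $q$ and $\kappa$. The probability that $|\widetilde g(v)|>K\theta_N^{(|v|-1)/2}$ for at least one of the remaining words is therefore at most
\[
K^{-2q}\sum_{n\ge1}m^n(2n)^C\theta_0^{-q(n-1)}=O(K^{-2q}).
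\]
This proves (ii).

\smallskip
\emph{Step 4: proof of \textup{(iii)}.} For fixed words $v^1,\dots,v^s$, expand $\E\prod_ig_N(v^i)$ as a sum over tuples of walks. There are finitely many shapes, and only those using each edge at least twice matter. In such a shape, a component with $h$ walks and cycle rank $\chi$ gives a factor of at most $N^{1-\chi-h/2}$. Since $h=1$ forces $\chi\ge1$, each factor is at most one. The shape is negligible unless all its components have $h=2$ and $\chi=0$.

A directed walk in a tree is a simple path. Two such paths that use each edge twice must coincide, and so spell the same word. Each of these pairs gives a factor $1+o(1)$. The moments thus converge to those given by Wick's formula for $(g(v))_v$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_Gauss}}

If $t=0$, then \eqref{lock} holds with $k=0$ for the letter $u$ maximising $g(u)$. Let $t\in(0,1)$. Locking is invariant under positive scaling, so we work with $\varphi:=t\varphi_t$.

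By the Borel--Cantelli lemma, $\sup_v|g(v)|/\sqrt{|v|}<\infty$ almost surely. Hence
\begin{equation}\label{var}
\var_n\varphi\le Knt^n,\qquad n\ge1.
\end{equation}
In this subsection, $K$ denotes a finite random constant that may change from line to line.

For a continuous function $f$, let $\beta^*(f)$ be the maximum of $\int f\,d\nu$ over the $T$-invariant probability measures $\nu$, and put $\beta^*:=\beta^*(\varphi)$. Let $\nu_w$ be the invariant measure on the orbit of $w^\infty$, and let $\nu[v]$ be the mass of the sequences beginning with $v$. Define
\[
\MM_n:=\Big\{\nu\text{ invariant}:\int\varphi\,d\nu\ge\beta^*-t^n\Big\},\qquad
d_k(\nu,\nu')^2:=\sum_{|v|=k}(\nu[v]-\nu'[v])^2.
\]
We first show that nearly optimal measures are close to each other. Write $\diam_k$ for the diameter with respect to $d_k$.

\begin{lemma}\label{Lem_diam}
Almost surely, for all large $n$ and all $1\le k\le n$,
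\[
\diam_k\MM_n\le n^3t^{(n-k)/2}.
\]
\end{lemma}

\begin{proof}
Let $g'$ be an independent copy of $g$. Put $\varepsilon=t^{(n-k)/2}$ and
\[
\varphi'(x):=\varphi(x)+\varepsilon t^kg'(x_1\cdots x_k).
\]
This function has the same law as $\varphi(x)+(\sqrt{1+\varepsilon^2}-1)t^kg(x_1\cdots x_k)$. Since $\beta^*(\cdot)$ is $1$-Lipschitz in the supremum norm,
\[
\E\beta^*(\varphi')-\E\beta^*\le\tfrac12\varepsilon^2t^k\,\E\max_{|v|=k}|g(v)|\le C\sqrt k\,t^n.
\]
Next, condition on $g$ and take $\nu,\nu'\in\MM_n$. Then
\[
\beta^*(\varphi')\ge\beta^*-t^n+\varepsilon t^k\max\Big\{\sum_{|v|=k}g'(v)\nu[v],\ \sum_{|v|=k}g'(v)\nu'[v]\Big\}.
\]
The maximum has conditional expectation $d_k(\nu,\nu')/\sqrt{2\pi}$. Taking this expectation, then the supremum over $\nu,\nu'$, and finally the expectation over $g$, we obtain
\[
\E\diam_k\MM_n\le C\sqrt k\,t^{(n-k)/2}.
\]
Since $\sum_n\sum_{k\le n}\sqrt k/n^3<\infty$, Markov's inequality and the Borel--Cantelli lemma give the claim.
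\end{proof}

Fix a realisation for which \eqref{var} and Lemma~\ref{Lem_diam} hold, and an invariant measure $\nu_*$ with $\int\varphi\,d\nu_*=\beta^*$. Call $w$ \emph{$n$-legal} if $\nu_*[v]>0$ for every factor $v$ of length $n$ of $w^\infty$. The next lemma comes from the Ma\~n\'e--Conze--Guivarc'h construction; see \cite{Je19}.

\begin{lemma}\label{Lem_legal}
If $w$ is $n$-legal, then $\beta^*-\langle\varphi\rangle_w\le Knt^n$.
\end{lemma}

\begin{proof}
Set
\[
h(x):=\sup\Big\{\sum_{i<j}\big(\varphi(T^iy)-\beta^*\big):j\ge0,\ T^jy=x\Big\}.
\]
Comparing $y$ with $(y_1\cdots y_j)^\infty$ shows that $0\le h\le\sum_{i\ge1}\var_i\varphi$. Also $\var_nh\le\sum_{i>n}\var_i\varphi$. The function $f:=h\circ T-h-\varphi+\beta^*$ is non-negative and satisfies $\var_nf\le Knt^n$. Since $\int f\,d\nu_*=0$, it vanishes on the support of $\nu_*$. Every point in the orbit of $w^\infty$ shares its first $n$ letters with a point of that support. Hence $\beta^*-\langle\varphi\rangle_w=\langle f\rangle_w\le Knt^n$.
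\end{proof}

Let $P(n)$ be the least length of an $n$-legal word. It is non-decreasing in $n$. Let
\[
H_n:=-\sum_{|v|=n}\nu_*[v]\log\nu_*[v].
\]
As for every stationary measure, $H_n$ is non-decreasing, concave and subadditive, and $H_n/n$ converges.

\begin{lemma}[cf.\ \cite{BQ07}]\label{Lem_BQ}
For every $n\ge1$, we have $P(n)\le4n\exp(2H_n-H_{2n})$.
\end{lemma}

\begin{proof}
Consider the words of length $n$ with positive measure, and draw an edge $v\to v'$ when $\nu_*[vv']>0$. Every vertex has a successor, so there is a shortest directed cycle, of length $\gamma$ say. Concatenating its vertices gives $P(n)\le\gamma n$. We may assume that $r:=\gamma-1\ge1$.

Let $X_1,\dots,X_r$ be the stationary Markov chain with $\P[X_i=v,X_{i+1}=v']=\nu_*[vv']$. Its states are distinct, because $r<\gamma$. Moreover, the set $R=\{X_1,\dots,X_r\}$ determines their order. Indeed, given two different paths through the same set, some edge $v\to v'$ of the first has $v'$ before $v$ in the second. This would close a cycle of length at most $r$.

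The entropy of $R$ therefore equals
\[
H_n+(r-1)(H_{2n}-H_n)\ge r(H_{2n}-H_n).
\]
On the other hand, $\P[v\in R]=r\nu_*[v]$, and an indicator of mean $s$ has entropy at most $s\log(e/s)$. By subadditivity, the entropy of $R$ is at most $r(H_n+1-\log r)$. Thus $\log r\le2H_n-H_{2n}+1$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Lem_P}
As $n\to\infty$, we have $\log P(n)=O(\log^2n)$.
\end{lemma}

\begin{proof}
Lemma~\ref{Lem_BQ} already gives $\log P(n)=o(n)$. Let $n=2^j$ be large, let $k=3n/4$, and let $w$ be $n$-legal of length $P(n)$. By Lemma~\ref{Lem_legal}, both $\nu_w$ and $\nu_*$ lie in $\MM_{n-\lceil\sqrt n\rceil}$. So Lemma~\ref{Lem_diam} gives $d_k(\nu_w,\nu_*)\le t^{n/9}$.

At length $k$, the measure $\nu_w$ is carried by at most $P(n)$ words. By the Cauchy--Schwarz inequality, all other words have total $\nu_*$-mass at most $\sqrt{P(n)}\,t^{n/9}\le1/n$. Hence $H_k\le\log P(n)+\log(2m)$. Combining this with Lemma~\ref{Lem_BQ} and concavity, we get
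\[
H_{2n}-H_n\le H_n-H_{3n/4}+\log(8mn)\le\tfrac12(H_n-H_{n/2})+\log(8mn).
\]
By iteration, $H_{2^{j+1}}-H_{2^j}=O(j)$, and so $H_{2^j}=O(j^2)$. Lemma~\ref{Lem_BQ} and the monotonicity of $P$ now give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Gauss}]
Let $n$ be large, depending on the realisation.

\smallskip
\emph{Step 1: the choice of $u$.} Consider the integers $k_i=n+i\lceil n^{2/3}\rceil$ for $0\le i\le n^{1/4}$. They are at most $2n$. By Lemma~\ref{Lem_P}, two consecutive ones satisfy $P(k_{i+1})<2P(k_i)$. Put $k:=k_i-1$, and let $u$ be $k_{i+1}$-legal of length $p:=P(k_{i+1})$.

The word $u$ is $k$-simple. Otherwise, two occurrences of a factor of length $k$ in $u^\infty$ start at a positive distance of at most $p/2$. Let $u'$ be the word running from the first starting point to just before the second. Every factor of length $k+1$ of $(u')^\infty$ occurs in $u^\infty$. So $u'$ is $k_i$-legal, although $|u'|\le p/2<P(k_i)$.

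Set $n_1:=k+\lceil\sqrt n\rceil$ and $L:=3n$. By Lemma~\ref{Lem_legal} and \eqref{var},
\begin{equation}\label{small}
\beta^*-\langle\varphi\rangle_u\le\tfrac14t^{n_1},\qquad
2\sum_{i>L}\var_i\varphi\le\tfrac14t^{n_1}.
\end{equation}
Write $\Delta(w):=|w|\langle\varphi\rangle_u-S_w\varphi$. We will show that $\Delta(w)\ge\frac12t^{n_1}D(w)$ for all $w$, which is \eqref{lock}. This is clear if $D(w)=0$.

\smallskip
\emph{Step 2: words with frequent defects.} Suppose that $|w|\le(L+p)D(w)$. The $p$ factors of length $k+1$ of $u^\infty$ have total $\nu_w$-mass at most $1-1/(L+p)$. Hence
\[
d_{k+1}(\nu_w,\nu_u)\ge\frac1{(L+p)\sqrt p}\ge e^{-K\log^2n}.
\]
For large $n$, this exceeds the bound $n_1^3t^{(\sqrt n-1)/2}$ on $\diam_{k+1}\MM_{n_1}$ from Lemma~\ref{Lem_diam}. Since $\nu_u\in\MM_{n_1}$, it follows that $\nu_w\notin\MM_{n_1}$. By \eqref{small},
\begin{equation}\label{frequent}
\Delta(w)\ge\tfrac34t^{n_1}|w|\ge\tfrac34t^{n_1}D(w).
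\end{equation}

\smallskip
\emph{Step 3: shortening long runs.} Suppose that $D(w)\ge1$ and that $w^\infty$ has a maximal run of $s\ge L+p$ non-defects. Rotate $w$ so that the run starts at position one. Choose a multiple $j$ of $p$ with $L\le s-j<L+p$, and let $w'$ be $w$ with its first $j$ letters deleted.

Put $x=w^\infty$ and $y=(w')^\infty$, so that $T^jx=w'x$ and $y=w'y$. By \eqref{follow}, $x$ and $T^jx$ agree in their first $L+k$ letters. The same is true of $x$ and $y$. Indeed, if they agreed in exactly $a<L+k$ initial letters, then $T^jx$ would agree with each of them in more than $a$ letters, a contradiction.

Thus, for $0\le i<|w'|$, the points $T^iy$ and $T^{i+j}x$ agree in their first $|w'|-i+L+k$ letters. This has two consequences. First, the pattern of defects is unchanged, except that the chosen run is shorter by $j$. Second, the sum of $\varphi$ over the retained positions changes by at most $\sum_{i>L}\var_i\varphi$. By \eqref{follow}, the sum over the deleted positions is within the same amount of $j\langle\varphi\rangle_u$. So \eqref{small} gives
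\[
D(w')=D(w),\qquad|\Delta(w')-\Delta(w)|\le\tfrac14t^{n_1}.
\]
After at most $D(w)$ such deletions, every run is shorter than $L+p$, and \eqref{frequent} applies to the resulting word. Therefore $\Delta(w)\ge\frac12t^{n_1}D(w)$, as required.

\smallskip
\emph{Step 4: every primitive word occurs.} Let $u$ be any primitive word. It is $k$-simple for $k=|u|$. Let $f(x)$ be the indicator that $x_1\cdots x_{k+1}$ is not a factor of $u^\infty$, so that $S_wf=D(w)$. Fix $\lambda\in(t,1)$. By Lemma~\ref{Lem_stable}, the function $\varphi-Mf$ is locked at $u$ whenever
\[
M>\big(2|u|+(1-\lambda)^{-1}\big)\|\varphi\|_\lambda.
\]
For a large constant $M$, this event has positive probability. Subtracting $Mf$ translates finitely many of the variables $g(v)$, so $\varphi-Mf$ and $\varphi$ have equivalent laws. Hence $\P[U_t=u]>0$.
\end{proof}

\subsection{Proof of Theorems~\ref{Thm_binary} and~\ref{Thm_general}}

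\begin{proof}[Proof of Theorem~\ref{Thm_general}]
Put $\lambda_0:=\theta_0^{-1/2}$ and fix $\lambda\in(\lambda_0,1)$. Define
\[
\delta_N:=\frac{\sigma_N}{N\mu_N}=\frac1{\theta_N\sqrt N},\qquad
\phi_N(x):=\sum_{n\ge1}\theta_N^{1-n}g_N(x_1\cdots x_n),
\]
with $\phi_N=0$ if $K_N=\infty$. The $n$-th term of this series has $\|\cdot\|_\lambda$-norm at most $3K_N\lambda_0^{n-1}\lambda^{-n}$. So Proposition~\ref{Prop_uniform}(ii) controls the tails in probability, while (iii) gives the convergence of each partial sum. It follows that
\begin{equation}\label{conv}
\phi_N\longrightarrow\varphi_t\quad\text{in distribution}
\end{equation}
in the closure of the locally constant functions under $\|\cdot\|_\lambda$, which is a separable Banach space.

We apply Proposition~\ref{Prop_exact} to \eqref{decomp}, with $V_a=W_a/\theta_N$. With high probability, $\JSR(V)\le\theta_N^{-3/4}\le\lambda_0$ by Proposition~\ref{Prop_uniform}(i). Furthermore,
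\[
\omega(v)=\delta_N\theta_N^{1-|v|}g_N(v),\qquad
|\omega(v)|\le\frac{K_N\delta_N}{\lambda_0}\,\lambda_0^{|v|},
\]
and $K_N\delta_N\to0$ in probability. Hence, with high probability, there is a function $f_N$ such that
\begin{equation}\label{final}
\rho(A_w)^{1/|w|}=N\mu_N\exp\big(\delta_N\langle f_N\rangle_w\big)\quad\text{for all }w,
\qquad\|f_N-\phi_N\|_\lambda\le CK_N^2\delta_N.
\end{equation}
The last bound tends to zero in probability.

Let $\mathcal O_u$ be the set of functions of finite $\|\cdot\|_\lambda$-norm that are locked at $u$. These sets are open by Lemma~\ref{Lem_stable}, and disjoint for distinct rotation classes. For $\varepsilon>0$, let $\mathcal O^\varepsilon$ be the open set of functions at distance greater than $\varepsilon$ from the complement of some $\mathcal O_u$. By \eqref{conv},
\[
\liminf_N\P[\phi_N\in\mathcal O^\varepsilon]\ge\P[\varphi_t\in\mathcal O^\varepsilon].
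\]
The right-hand side tends to one as $\varepsilon\to0$, by Theorem~\ref{Thm_Gauss}. Thus, with high probability, $f_N$ and $\phi_N$ are locked at the same word $u_N$. By \eqref{BW}, \eqref{lock} and \eqref{final}, this word is the unique SMP, and
\[
\frac{\JSR(A)-N\mu_N}{\sigma_N}=\frac{e^{\delta_N\beta(f_N)}-1}{\delta_N}=\beta(\phi_N)+o(1)
\]
in probability. Finally, $\beta$ is continuous, and the word at which a function is locked is locally constant on $\bigcup_u\mathcal O_u$. The joint convergence follows from \eqref{conv} and the continuous mapping theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_binary}]
Here $N\sigma_N^2=Np_N(1-p_N)>1$ for large $N$, so (A) holds. Also $\theta_N^2=Np_N/(1-p_N)$, so $\liminf_N\theta_N>1$. Every subsequence has a further subsequence along which $\theta_N$ converges in $(1,\infty]$. Theorem~\ref{Thm_general} along these subsequences gives the first assertion. If $Np_N\to\infty$, then $t=0$, and if $Np_N\to d$, then $t=d^{-1/2}$. The other two assertions follow from Theorems~\ref{Thm_general} and~\ref{Thm_Gauss}.
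\end{proof}

\end{document}
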